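# Exact Long-Time Tails and Universal Parametric Correlations at a Hard Edge

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study stationary Dyson Brownian motion on the half-line with a hard edge, for every $\beta>0$ and a class of convex potentials. We prove that the time covariance of any two local observables, linear or not, has a universal $t^{-2/3}$ tail with an explicit amplitude, throughout the range $1\ll t\ll N^3$. We also prove the hydrodynamical covariance formula of Eriksen and Chen on every mesoscopic scale, together with joint Gaussianity. As applications we obtain the decay of correlations of the lowest levels, and a fractional Brownian limit of Hurst index $2/3$ for time integrals.

## 1 Introduction.

The eigenvalues of an invariant ensemble of positive matrices form a gas of $N$ charges on the half-line. On $\Omega=\{0<x_1<\dots<x_N\}$ their joint distribution is
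$$P(dx)=C_Ne^{-\beta W}dx,\qquad W=-\sum_{i<j}\ln(x_j-x_i)-a\sum_i\ln x_i+\sum_iu(x_i).\tag{1}$$
We allow all $\beta>0$ and $a\ge0$. The potential is smooth on $(0,\infty)$, may depend on $N$, and satisfies, for a fixed $\kappa$,
$$u'>0,\qquad 0\le xu''\le\kappa u'.\tag{2}$$
This covers the Laguerre ensembles and all positive multiples of $x^\alpha$ with $\alpha\ge1$. Condition (2) is invariant under dilations, so we may fix the unit of length by
$$E\sum_iu'(x_i)=\tfrac12 .\tag{3}$$
The level density is then $1/(\pi\sqrt x)$ for $1\ll x\ll N^2$; see Eq. (15).

In Dyson's model [2], the response of the levels to a perturbation is described by
$$dx_i=-\partial_iW\,dt+\sqrt{2/\beta}\,dB_i,\tag{4}$$
with reflection at the origin. Precisely, we take the stationary diffusion with Dirichlet form $\beta^{-1}E[\nabla F\cdot\nabla G]$ on $H^1=H^1(\Omega,P)$. Its semigroup is $e^{-tA}$, and $F(t)$ means $F(x(t))$.

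Beenakker and Rejaei [3] treated the bulk in a hydrodynamical approximation. Eriksen and Chen [1] carried this approximation to the hard edge. They diagonalized the linearized equation with Bessel functions $J_{1/3}$, obtained the covariance of linear statistics as a Laplace transform, and found a $t^{-2/3}$ decay for $\sum_i(1+x_i)^{-1}$. Their derivation does not control the discarded terms, and it cannot resolve individual levels. The exact hard edge results of [4, 5] concern different dynamics, in which the noise vanishes at the edge.

Rigorous dynamical central limit theorems are known in the bulk and at a soft edge [6, 7, 8]. For the infinite bulk system at $\beta=2$, there is no spectral gap [9] and a tagged particle has logarithmic Gaussian fluctuations [10]. An infinite hard edge version of (4) was constructed for $\beta=2$ in [11]. Exact relaxation tails and fractional Brownian limits are known for short-range lattice gases [12, 13, 14]. We know of no earlier proof of the formula of [1], and of no decay law for (4) on the scale of individual levels.

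Our main result, Theorem 2, is such a law. For local observables $F,G$ and $1\ll t\ll N^3$,
$$\mathrm{Cov}(F(t),G(0))=\big(4c_\beta\,\ell(F)\ell(G)+o(1)\big)t^{-2/3},\tag{5}$$
where
$$\ell(F)=E\sum_ix_i\partial_iF,\qquad c_\beta=\frac{(3/2)^{1/3}\,\Gamma(2/3)}{\beta\,\Gamma(1/3)^2}.\tag{6}$$
On the way we prove the formula of [1] (Theorem 1). Both results come from showing that a single variable, the force on the wall, carries all the slow fluctuations near the edge. We do not treat the non-convex potentials $x^\alpha$, $\frac12<\alpha<1$, which [1] also considers, and we obtain no rate for the $o(1)$ in (5).

We borrow three tools: loop equations [15], integration along characteristics as in [7], and the Helffer–Sjöstrand equation [16], used for log and Riesz gases in [17, 18].

Throughout, $\beta,a,\kappa$ are fixed, and limits are taken along arbitrary sequences with $N\to\infty$. Constants $C$ do not depend on $N$ or $u$. A scale $z$ is *mesoscopic* if $z\to\infty$ and $z/N^2\to0$. We write $\varepsilon(z)$ for any quantity that is bounded by $C$ for all $z\ge1$ and tends to zero on mesoscopic scales.

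## 2 Linearization.

Let $\bar F=F-EF$, and let $\|\cdot\|$ be the $L^2(P)$ norm. For vector fields on $\Omega$ put $\langle v,w\rangle=E\sum_iv_iw_i$. Products and powers of fields are taken componentwise. A function $\phi$ of one variable also denotes the field $\phi_i=\phi(x_i)$. With $u_2=u''+a/x^2$, define
$$\delta v=v\cdot\nabla W-\beta^{-1}\operatorname{div}v,$$
$$Q(v,w)=E\Big[\frac1\beta\sum_i\nabla v_i\cdot\nabla w_i+\sum_{i<j}\frac{(v_i-v_j)(w_i-w_j)}{(x_i-x_j)^2}+\sum_iu_2(x_i)v_iw_i\Big].$$

Let $\mathcal V$ be the space of fields with $v_i\in H^1$, $Q(v):=Q(v,v)<\infty$ and $v_1/x_1\in L^2$. It is stable under multiplication by bounded Lipschitz functions $\phi(x_i)$, and under composition with Lipschitz functions vanishing at $0$. Set $x_0=v_0=0$. A field is *regular* if each $v_k-v_{k-1}$ is the restriction of a $C_c^\infty(\mathbb R^N)$ function that vanishes near $\{x_k=x_{k-1}\}$. Lemmas 1 and 2 are proved in Appendix B.

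**Lemma 1.** *Regular fields are dense in $\mathcal V$. For $w\in\mathcal V$ and $G\in H^1$,*
$$E[G\,\delta w]=\beta^{-1}\langle w,\nabla G\rangle,\qquad\|\delta w\|^2\le\beta^{-1}Q(w).\tag{7}$$
*For $F\in H^1$, the field $v=\nabla A^{-1}\bar F$ lies in $\mathcal V$, and*
$$Q(v,w)=\langle\nabla F,w\rangle,\qquad\mathrm{Cov}(F,G)=\beta^{-1}\langle v,\nabla G\rangle.\tag{8}$$

For $z>0$ let
$$\psi_z=\frac x{x+z},\qquad\phi_z=z\psi_z,\qquad p_z=\phi_z'=(1-\psi_z)^2,$$
$$S_z=\sum_i\frac1{x_i+z},\qquad T_z=\sum_i\frac1{(x_i+z)^2}\le\frac{S_z}z,\qquad Y_z=z\bar S_z .$$
A direct calculation gives
$$\delta\psi_z=\sum_iu'(x_i)\psi_z(x_i)-aS_z-\frac z2S_z^2+\Big(\frac12-\frac1\beta\Big)zT_z.\tag{9}$$
The field $\omega_z=\nabla\delta\phi_z$ therefore has components
$$\omega_{z,i}=p_z(x_i)\Big[S_z+\frac{2/\beta-1}{x_i+z}+\frac az+u'(x_i)\Big]+u''(x_i)\phi_z(x_i).\tag{10}$$
Since $\phi_z$ is a gradient, (7) shows that $\phi_z=\nabla A^{-1}\delta\phi_z$. Hence, with $b=\min(1,2/\beta)$,
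$$Q(\phi_z,w)=\langle\omega_z,w\rangle\quad(w\in\mathcal V),\qquad\omega_z\ge p_z\,(bS_z+u').\tag{11}$$
The positivity of $\omega_z$ underlies all our estimates.

Let $\mathcal T$ be the class of $f\in C^1[0,\infty)$ with $x^{3/2}f'(x)\to0$ at infinity. Put
$$\|f\|_*=\sup_x(1+x)^{3/2}|f'(x)|,\qquad X_z(f)=\overline{\textstyle\sum_if(x_i/z)}.$$

**Lemma 2.** *For $z>0$, $f\in\mathcal T$ and $F\in H^1$,*
$$\|X_z(f)\|_{L^4}\le C\|f\|_*,\qquad\mathrm{Var}\,F\le\beta^{-1}\big\langle x/u',(\nabla F)^2\big\rangle.\tag{12}$$

We next find the density. From now on $z\ge1$. Let $\eta(z)=E\sum_iu'(x_i)z/(x_i+z)\le\frac12$. The identity $E\,\delta\psi_z=0$ reads
$$zES_z^2=1-2\eta(z)+O(ES_z).$$
It follows that
$$ES_z^2\le C/z,\qquad E\,\#\{i:x_i\le z\}\le2zES_z\le C\sqrt z.\tag{13}$$
For a small constant $c$, on average at least $N/2$ levels thus exceed $cN^2$. By (3) and convexity, $u'(cN^2)\le1/N$. Splitting the sum that defines $\eta$ at $cN^2$ gives
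$$\eta(z)\le C\sqrt z/N.\tag{14}$$
Since $\mathrm{Var}\,S_z\le C/z^2$ by (12), we get $\sqrt zS_z\to1$ in $L^2$ on mesoscopic scales.

More generally, if $(1+x)f(x)$ is continuous on $[0,\infty]$, then on mesoscopic scales
$$z^{-1/2}\sum_if(x_i/z)\longrightarrow\frac1\pi\int_0^\infty\frac{f(x)}{\sqrt x}\,dx\quad\text{in }L^2.\tag{15}$$
Indeed, this holds for $f=1/(x+s)$, $s>0$, and the functions $(1+x)/(x+s)$ span a dense subspace of $C[0,\infty]$. In particular $z^{3/2}T_z\to\frac12$. Also, (2) and (10) give $E\sum_i|\omega_{z,i}-S_zp_z(x_i)|\le C(ES_z+\eta(z))$. Therefore
$$E\sum_i|\omega_{z,i}-S_zp_z(x_i)|=\varepsilon(z),\qquad E\Big|\sum_i\omega_{z,i}-\tfrac12\Big|=\varepsilon(z).\tag{16}$$

We can now linearize (9) with a controlled error:
$$\delta\psi_z=-z^{-1/2}Y_z+e_z,\qquad\|e_z\|+\|z\partial_ze_z\|\le\varepsilon(z)z^{-1/2}.\tag{17}$$
To prove this, centre each term of (9), which gives
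$$e_z=\overline{\textstyle\sum_i(u'\psi_z)(x_i)}-\frac azY_z+\Big(\frac12-\frac1\beta\Big)z\bar T_z-(ES_z-z^{-1/2})Y_z-\frac1{2z}\overline{Y_z^2}.$$
For $g=\psi_z$ and $g=z\partial_z\psi_z$, condition (2) gives $|(u'g)'|\le Cu'/(x+z)$. By (12), the first term and its image under $z\partial_z$ have variance at most $C\eta(z)/z$. The variables $Y_z$ and $z^2\bar T_z$, and their images under $z\partial_z$, are of the form $X_z(f)$ and so are bounded in $L^4$. Finally, both $ES_z-z^{-1/2}$ and its image $\frac12z^{-1/2}-zET_z$ are $\varepsilon(z)z^{-1/2}$. This proves (17).

Define $\Pi=A\sum_ix_i$ as an element of the dual of $H^1$:
$$\Pi(G)=\beta^{-1}\langle\mathbf 1,\nabla G\rangle.$$
Physically, $-\Pi$ is the push of the wall minus the total confining force. Write $\mathbf 1=(1-\psi_z)+\psi_z$ and use (7), (13) and (17). This gives
$$\Pi(G)=\beta^{-1}\langle1-\psi_z,\nabla G\rangle+O(z^{-1/2})\|G\|,\tag{18}$$
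$$|\Pi(G)|\le C\big(z^{1/4}\|\nabla G\|+z^{-1/2}\|G\|\big).\tag{19}$$
The identity $\mathbf 1=-z\nabla Y_z+(1-z\partial_z)\psi_z$, combined with (17), gives the linearized equation
$$\Pi=-zAY_z+z^2\partial_z\big(z^{-3/2}Y_z\big)+(1-z\partial_z)e_z.\tag{20}$$

## 3 Hard edge correlations.

We solve (20) for $Y_z$ in terms of $\Pi$. An equal time identity will then determine the spectral measure of $\Pi$, and with it all mesoscopic correlations.

Put $\tau(s)=\frac23(s^{3/2}-z^{3/2})$. By (20),
$$\partial_s\big[e^{-\tau(s)A}s^{-3/2}Y_s\big]=s^{-2}e^{-\tau(s)A}\big[\Pi-(1-s\partial_s)e_s\big].$$
Integrate from $z$ to $\infty$, using $\|Y_s\|\le C$. The result is
$$Y_z=-h_z(A)\Pi+\tilde e_z,\qquad\|\tilde e_z\|+z^{3/4}\|\nabla\tilde e_z\|\le\varepsilon(z),\tag{21}$$
where
$$h_z(\lambda)=z^{3/2}\int_z^\infty\frac{e^{-\lambda\tau(s)}}{s^2}\,ds=z^{3/2}\int_0^\infty\frac{e^{-\lambda\tau}\,d\tau}{(z^{3/2}+\frac32\tau)^{5/3}}\asymp\frac{\sqrt z}{1+\lambda z^{3/2}}.\tag{22}$$
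The error bound follows from (17), the spectral estimate $\|\nabla e^{-\tau A}G\|\le C\tau^{-1/2}\|G\|$, and dominated convergence in the variable $s/z$.

Let $\mu_N(d\lambda)$ be $\lambda^2$ times the spectral measure of $\sum_ix_i$ with respect to $A$. This is the spectral measure of $\Pi$. Apply $\Pi$ to (21), using $\Pi(Y_z)=-\beta^{-1}zET_z$ and (19):
$$\int h_z\,d\mu_N=z^{-1/2}\Big(\frac1{2\beta}+\varepsilon(z)\Big).\tag{23}$$
For a mesoscopic scale $R$, define $\mu^R$ by $\int g\,d\mu^R=R\int g(R^{3/2}\lambda)\,d\mu_N$. Since $h_{Rz}(\lambda)=\sqrt R\,h_z(R^{3/2}\lambda)$, Eq. (23) gives
$$\int h_z\,d\mu^R\to\frac1{2\beta\sqrt z}\qquad\text{for each fixed }z>0.$$
By (22), $\limsup\int_{\lambda>z^{-3/2}}\lambda^{-1}d\mu^R\le C\sqrt z$. The measures $(1+\lambda)^{-1}\mu^R$ are therefore bounded and tight.

The transform $\nu\mapsto(\int h_z\,d\nu)_{z>0}$ is injective on signed measures with $\int(1+\lambda)^{-1}d|\nu|<\infty$. To see this, insert $y^{-5/3}=\Gamma(5/3)^{-1}\int_0^\infty s^{2/3}e^{-sy}ds$ in (22). The transform becomes a composition of three Laplace transforms.

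Now consider the measure
$$\mu(d\lambda)=\frac{c_\beta}{\Gamma(2/3)}\lambda^{-1/3}d\lambda,\qquad\int e^{-\lambda\tau}d\mu=c_\beta\tau^{-2/3}.\tag{24}$$
It satisfies $\int h_z\,d\mu=c_\beta(2/3)^{1/3}B(\frac13,\frac43)z^{-1/2}=1/(2\beta\sqrt z)$, so it is the only possible limit point. Call $g$ *admissible* if $(1+\lambda)g$ is bounded and continuous on $[0,\infty)$. We have shown that
$$\int g\,d\mu^R\to\int g\,d\mu\qquad\text{for all admissible }g.\tag{25}$$

For admissible $g$ put $Z(g)=\sqrt R\,g(R^{3/2}A)\Pi$, a centred element of $H^1$.

**Lemma 3.** *For admissible $g_1,\dots,g_m$ and fixed $t_1,\dots,t_m$, the variables $Z(g_k)(R^{3/2}t_k)$ converge jointly in law, with their covariances, to centred Gaussians with covariance $\int e^{-\lambda|t_k-t_l|}g_kg_l\,d\mu$.*

*Proof.* The covariances converge by (25). Let $\gamma(G)=\beta^{-1}R^{3/2}|\nabla G|^2$, so that $E\gamma(Z(g))\to\int\lambda g^2d\mu$. We claim that $\gamma(Z(g))$ converges to this constant in $L^1$.

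If $g$ is a finite combination of the $h_z$, then (21) gives $Z(g)=X_R(f)+\tilde e$, with $f$ a combination of the functions $z/(x+z)$ and $E\gamma(\tilde e)\to0$. The quantity $\gamma(X_R(f))=\beta^{-1}R^{-1/2}\sum_if'(x_i/R)^2$ converges to a constant by (15). By the injectivity above, such $g$ are dense in $L^2(\lambda\,d\mu)$. The claim follows.

Measure time in units of $R^{3/2}$, and put $g^s=\sum_{k:t_k>s}e^{-(t_k-s)\lambda}g_k$. Condition on the past up to time $s$, for $s\ge-L$ with $L$ large. This writes $\sum_kZ(g_k)(t_k)$ as $Z(g^{-L})(-L)$ plus the terminal value of a continuous martingale with bracket
$$2\int_{-L}^{\max t_k}\gamma(Z(g^s))(s)\,ds.$$
By the claim and dominated convergence, the bracket converges in $L^1$ to a constant. The martingale is therefore asymptotically Gaussian. The limiting variance of $Z(g^{-L})$ tends to zero as $L\to\infty$. The Cramér–Wold device finishes the proof. ∎

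To pass to general test functions, introduce the modes
$$m_\lambda(x)=\frac2\pi\Big[\Gamma(\tfrac43)\Big(\frac3{2\lambda}\Big)^{1/3}\sin\big(\tfrac23\lambda x^{3/2}\big)+\int_0^{\sqrt x}\cos\big(\tfrac23\lambda(x^{3/2}-r^3)\big)\,dr\Big]\tag{26}$$
and the transform $\hat f(\lambda)=\int_0^\infty f'(x)m_\lambda(x)\,dx$. Appendix A shows that $m_\lambda$ is bounded for each $\lambda>0$, and that
$$\hat f=-h_z\quad\text{for }f(x)=z/(x+z).\tag{27}$$

**Theorem 1.** *Assume (2) and (3), and let $1\ll R\ll N^2$. For $f_1,\dots,f_m\in\mathcal T$ and fixed $t_1,\dots,t_m$, the variables $X_R(f_k)(R^{3/2}t_k)$ converge jointly in law, with their covariances, to centred Gaussians with covariance*
$$\frac{c_\beta}{\Gamma(2/3)}\int_0^\infty e^{-\lambda|t_k-t_l|}\hat f_k(\lambda)\hat f_l(\lambda)\,\lambda^{-1/3}d\lambda.\tag{28}$$

*Proof.* For combinations of the functions $z/(x+z)$, this follows from (21), (27) and Lemma 3. These combinations are dense in $\mathcal T$ for $\|\cdot\|_*$. Indeed, a finite measure on $[0,\infty)$ that annihilates every $(1+x)^{3/2}(x+z)^{-2}$ vanishes, by uniqueness of Laplace transforms.

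Lemma 2 makes the approximation uniform in $N$ and $R$. It also shows that the transforms of the approximants are Cauchy in $L^2(\mu)$. They converge pointwise to $\hat f$, because $m_\lambda$ is bounded. ∎

Appendix A identifies $m_\lambda$ with the integrated Bessel modes of [1]. Thus (28) is the formula of Eriksen and Chen, with the modes in elementary form.

## 4 Correlations of local observables.

We now turn to the scale of individual levels, where (15) is not available. Put
$$\mathcal DF=\sum_ix_i\partial_iF,\qquad|F|_\theta^4=\big\langle(1+x)^\theta,(\nabla F)^4\big\rangle.$$
An observable $F=F_N$ is *local* if $F,\mathcal DF\in H^1$ and $|F|_\theta+|\mathcal DF|_\theta$ is bounded in $N$ for some $\theta>7$. Examples are given in Section 5. In this section constants may depend on $\theta$ and on this bound.

Fix a local $F$, and write $\ell=\ell(F)$ and $v=\nabla A^{-1}\bar F$. By (8), $F$ is represented by the field $v$, while $\Pi$ is represented by the field $\mathbf 1$. We shall show that $v$ is close to the constant $2\ell$ on every mesoscopic scale.

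**Lemma 4.** *There is $\epsilon\in(0,1]$ such that, for all $z\ge1$, all events $\mathcal B$ and all $G\in H^1$,*
$$\langle v^4,\omega_z\rangle\le C,\qquad\big\langle(1+x)^{1+\epsilon}(1+|v|),|\nabla F|\big\rangle\le C,\tag{29}$$
$$E\Big[1_{\mathcal B}\sum_ip_z(x_i)(1+v_i^2)\Big]\le C\sqrt{zP(\mathcal B)},\tag{30}$$
$$\mathrm{Cov}(F,G)=\beta^{-1}\langle(1-\psi_z)v,\nabla G\rangle+O(z^{-1/2})\|G\|.\tag{31}$$
*In (29), $|\nabla F|$ is taken componentwise. Only the bound on $|F|_\theta$ is needed.*

*Proof.* Let $\Theta(s)=s^4$ for $|s|\le K$, continued linearly as a $C^1$ function. It is convex, $|\Theta'|\le4\Theta^{3/4}$, and $s\Theta'\ge\Theta$. Convexity gives
$$(v_i-v_j)\big(\phi_i\Theta'(v_i)-\phi_j\Theta'(v_j)\big)\ge(\phi_i-\phi_j)\big(\Theta(v_i)-\Theta(v_j)\big)$$
for $\phi\ge0$, and the corresponding inequality for the other two terms of $Q$. By (11) and (8),
$$\langle\Theta(v),\omega_z\rangle=Q(\Theta(v),\phi_z)\le Q(v,\phi_z\Theta'(v))\le4\big\langle x\,\Theta(v)^{3/4},|\nabla F|\big\rangle.$$
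Let $M_*=\sup_{z\ge1}\langle\Theta(v),\omega_z\rangle$. It is finite, because $\Theta$ grows linearly and $\omega_z\le C(N+u')$.

Divide the half-line into $I_1=[0,2)$ and $I_r=[r,2r)$, $r=2,4,8,\dots$. If $x_i\in I_r$, then (11) and $S_r\ge1/(x_i+r)$ give $\omega_{r,i}\ge c/(1+x_i)$. Hölder's inequality on each $I_r$ yields
$$M_*\le C\sum_rM_*^{3/4}\Big(E\sum_{x_i\in I_r}(1+x_i)^7(\partial_iF)^4\Big)^{1/4}\le CM_*^{3/4}|F|_\theta.$$
Letting $K\to\infty$ proves the first bound in (29). For the second, take $4\epsilon<\theta-7$ and repeat the Hölder argument, using $\langle(1+|v|)^{4/3},\omega_r\rangle\le C$.

The bound (30) follows from Cauchy–Schwarz, since
$$\sum_i\frac{p_z(x_i)^2}{\omega_{z,i}}\le\frac{z^2T_z}{bS_z}\le\frac zb.$$

For (31), write $\psi=\psi_z$, $p=p_z$, and expand:
$$Q(\psi v)=Q(v,\psi^2v)+z^{-2}E\Big[\frac1\beta\sum_ip_i^2v_i^2+\sum_{i<j}p_ip_jv_iv_j\Big].$$
The first term equals $\langle\nabla F,\psi^2v\rangle$, which is at most $C/z$ by (29) and $\psi^2\le x/z$. The second is at most
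$$Cz^{-2}E\Big(\sum_ip_i|v_i|\Big)^2\le Cz^{-1}E\Big[S_z\sum_ip_iv_i^2\Big]\le Cz^{-1}\langle v^2,\omega_z\rangle\le C/z.$$
Hence $\|\delta(\psi v)\|\le Cz^{-1/2}$ by (7). Splitting $v=(1-\psi)v+\psi v$ in (8) gives (31). ∎

We record three consequences. By (29), $\ell$ and $\mathrm{Var}\,F$ are bounded. Since $0\le x-\phi_z\le x^{1+\epsilon}z^{-\epsilon}$,
$$\big\langle(x-\phi_z)(1+|v|),|\nabla F|\big\rangle\le Cz^{-\epsilon}.\tag{32}$$
By (30) and (31),
$$|\mathrm{Cov}(F,G)|\le C\big(z^{1/4}\|\nabla G\|+z^{-1/2}\|G\|\big),\tag{33}$$
and the same bound holds with $\mathcal DF$ in place of $F$.

**Lemma 5.** *On every mesoscopic scale, $\langle(v-2\ell)^2,p_z\rangle=o(\sqrt z)$.*

*Proof.* **Step 1: a monotone quantity.** Let $M(z)=\langle v^2,\omega_z\rangle$. For $\phi\ge0$ define
$$\mathcal I(\phi)=E\Big[\frac1\beta\sum_i\phi_i|\nabla v_i|^2+\sum_{i<j}\frac{\phi_i+\phi_j}2\frac{(v_i-v_j)^2}{(x_i-x_j)^2}+\frac12\sum_iu_2(x_i)\phi_iv_i^2\Big].$$
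For a regular field, expansion and (11) give $Q(v,\phi_zv)=\frac12M(z)+\mathcal I(\phi_z)$. Both terms on the right are nonnegative quadratic forms, and the left side is continuous on $\mathcal V$. The identity therefore extends to our $v$, and (8) gives
$$\tfrac12M(z)+\mathcal I(\phi_z)=\langle\phi_zv,\nabla F\rangle.$$
Now $\phi_z$ increases to $x$ as $z\to\infty$. By (29) and (32),
$$\mathcal I(x)\le C,\qquad M(z)\le M(y)+Cy^{-\epsilon}\quad(z\ge y\ge1).\tag{34}$$

We have $\phi_{2y}-\phi_y\ge\frac12y\psi_y^2$. Sum this over dyadic $y\in[\sqrt z,z]$ and use $\mathcal I(x)\le C$. It follows that one such $y$ satisfies
$$y\,\mathcal I(\psi_y^2)\le C/\ln z\to0.\tag{35}$$
This scale $y$ is mesoscopic. In Steps 2 and 3 we omit the subscript $y$.

**Step 2: at scale $y$, the field is nearly independent of $i$.** Let $q=\psi^2p$. By (15), $y^{-1/2}\sum_jq_j$ converges to a constant $q_0>0$. Put
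$$V=q_0^{-1}y^{-1/2}\sum_jq_jv_j.$$
This is bounded in probability, by (15) and (30). Since $p_ip_j(x_i-x_j)^2=y^2(\psi_i-\psi_j)^2\le y^2$,
$$y^{-1}E\sum_{i,j}p_iq_j(v_i-v_j)^2\le2y\,\mathcal I(\psi^2)\to0.$$
Jensen's inequality in $j$ gives $y^{-1/2}\sum_ip_i(v_i-V)^2\to0$ in probability.

By (16), (29) and $|\omega-Sp|\le C\omega$, we may replace $\omega$ by $Sp$ in sums against $v$ and $v^2$. Also $\sqrt yS\to1$ and $y^{-1/2}\sum_ip_i\to\frac12$. Thus
$$\sum_i\omega_iv_i^n-\tfrac12V^n\to0\quad\text{in probability},\qquad n=1,2.\tag{36}$$
These sums are uniformly integrable. Indeed, $E[1_{\mathcal B}\sum_i\omega_i|v_i|^n]\le C(E[1_{\mathcal B}\sum_i\omega_i])^{1/2}$ by (29), and (16) applies.

**Step 3: $V$ is nearly deterministic.** Let $\vartheta$ be smooth, equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$. Put
$$\Phi=\vartheta(\sqrt yS)\arctan\big(\tfrac12V-\ell\big).$$
Its gradient is supported where $\sqrt yS\le3$. There $y|\nabla S|^2\le Cy^{-5/2}$. There also, by Cauchy–Schwarz and $|q'|\le Cp/y$,
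$$|\nabla V|^2\le Cy^{-1/2}\sum_j\psi_j^2|\nabla v_j|^2+Cy^{-3}\sum_jp_jv_j^2.$$
So (35) and (30) give
$$\|\nabla\Phi\|=o(y^{-3/4}).\tag{37}$$

Take $w=\Phi\phi$ in (8). We obtain
$$E[\Phi\,\phi\cdot\nabla F]=E[\Phi\,\omega\cdot v]+\frac1\beta E\sum_i\big(\phi_i\nabla v_i\cdot\nabla\Phi-p_iv_i\partial_i\Phi\big).\tag{38}$$
Here the expression for $Q(v,\Phi\phi)$ on the right follows for regular $v$ from $Q(\Phi v,\phi)=\langle\Phi v,\omega\rangle$. It extends to $\mathcal V$ by continuity.

On the support of $\nabla\Phi$ we have $\sum_i\phi_i^2/x_i\le y^2S\le3y^{3/2}$. The last expectation in (38) is therefore at most
$$C\big(\mathcal I(x)^{1/2}y^{3/4}+y^{1/4}\big)\|\nabla\Phi\|=o(1).$$
By (32), the left side of (38) is $E[\Phi\,\mathcal DF]+o(1)$. By (33) for $\mathcal DF$ and (37), this equals $\ell E\Phi+o(1)$.

Hence $E[\Phi U]\to0$, where $U=\omega\cdot v-\ell$. By (36), $\Phi-\arctan U\to0$ in probability. Uniform integrability gives $E[U\arctan U]\to0$, so $U\to0$ and $V-2\ell\to0$ in probability. Eq. (36) with $n=2$ now yields
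$$M(y)=2\ell^2+o(1).$$

**Step 4: return to scale $z$.** By (34), $M(z)\le2\ell^2+o(1)$. By (11), (8) and (32), $\langle v,\omega_z\rangle=\langle\phi_z,\nabla F\rangle=\ell+o(1)$. By (16), $\langle\mathbf 1,\omega_z\rangle\to\frac12$. Therefore
$$0\le\langle(v-2\ell)^2,\omega_z\rangle\le2\ell^2-4\ell^2+2\ell^2+o(1)=o(1).$$
On the event $\sqrt zS_z\ge\frac12$ we have $p_z\le C\sqrt z\,\omega_z$. The complementary event has vanishing probability, so it contributes $o(\sqrt z)$ by (30). ∎

We can now state the main result.

**Theorem 2.** *Assume (2) and (3), with any $\beta>0$ and $a\ge0$. Let $F,G$ be local observables, and let $t\to\infty$ with $t/N^3\to0$. Then*
$$\big\|e^{-tA}\big(\bar F-2\ell(F)\Pi\big)\big\|=o(t^{-1/3}),\tag{39}$$
$$t^{2/3}\,\mathrm{Cov}(F(t),G(0))=4c_\beta\,\ell(F)\ell(G)+o(1).\tag{40}$$

*Proof.* Let $\|G_0\|\le1$ and $G_t=e^{-tA}G_0$, so that $\|\nabla G_t\|\le Ct^{-1/2}$. Take $z=Kt^{2/3}$ with $K$ fixed; this scale is mesoscopic. By (18), (31) and Lemma 5,
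$$|\mathrm{Cov}(F,G_t)-2\ell\,\Pi(G_t)|\le o(z^{1/4})t^{-1/2}+Cz^{-1/2}=t^{-1/3}\big(o(1)+CK^{-1/2}\big),$$
uniformly in $G_0$. Since $K$ is arbitrary, (39) follows.

By (24) and (25) with $R=t^{2/3}$, we have $\|e^{-tA/2}\Pi\|^2=(c_\beta+o(1))t^{-2/3}$. The covariance in (40) is $E[(e^{-tA/2}\bar F)(e^{-tA/2}\bar G)]$. Apply (39) to each factor. ∎

The tail is not integrable, so time averages fluctuate anomalously.

**Corollary.** *Let $F$ be local with $\ell(F)\to\ell$, and let $1\ll L\ll N^3$. Then, in law in $C[0,1]$,*
$$L^{-2/3}\int_0^{Ls}\bar F(t)\,dt\ \Longrightarrow\ \sqrt{18c_\beta}\;\ell\,B_{2/3}(s),$$
*where $B_{2/3}$ is standard fractional Brownian motion with Hurst index $2/3$.*

*Proof.* Eq. (33), applied to $G_t$ with $z=t^{2/3}$, gives $0\le\mathrm{Cov}(F(t),F(0))\le C(1+t)^{-2/3}$. An increment over an interval of length $s$ thus has variance at most $Cs^{4/3}$, and Kolmogorov's criterion gives tightness. By (40) and dominated convergence, this variance tends to $18c_\beta\ell^2s^{4/3}$. It remains to prove Gaussianity.

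Replace $\bar F$ by $e^{-\sigma LA}\bar F$. By the same dominated convergence, the resulting error has limiting variance $O(\sigma^{1/3})$. By (39), with $R=L^{2/3}$,
$$L^{1/3}e^{-\sigma LA}\bar F=2\ell Z(e^{-\sigma\lambda})+o(1)\quad\text{in }L^2.$$
In the rescaled time, the process on the right is mean-square continuous uniformly in $N$. Its integrals are therefore approximated by Riemann sums, which are asymptotically Gaussian by Lemma 3. Let $\sigma\to0$. ∎

## 5 Covariance of $\frac1{1+x}$ and of the lowest levels.

Take first $f(x)=1/(1+x)$, the conductance statistic of [1]. On a mesoscopic scale, (22), (24) and (28) give the limiting covariance as an elementary integral:
$$c_\beta\int_0^\infty\!\!\int_0^\infty\frac{d\tau\,d\tau'}{(1+\frac32\tau)^{5/3}(1+\frac32\tau')^{5/3}(t+\tau+\tau')^{2/3}}\ \sim\ c_\beta t^{-2/3}\qquad(t\to\infty).$$
The time variable of [1] is $t/\pi$. For $\beta=2$, the leading coefficient in that variable is
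$$c_2\pi^{-2/3}=\Big(\frac3{2\pi^2}\Big)^{1/3}\frac{\Gamma(2/3)}{2\Gamma(1/3)^2},$$
in agreement with the coefficient $C_{2/3}$ of [1].

Theorem 2 treats the same statistic on the microscopic scale. By (13), $\sum_if(x_i)$ is local, with $\theta=29/4$, whenever $|f'|+x|f''|\le C(1+x)^{-2}$. For $F=\sum_i(1+x_i)^{-1}$ we get
$$t^{2/3}\,\mathrm{Cov}(F(t),F(0))=4c_\beta\Big(E\sum_i\frac{x_i}{(1+x_i)^2}\Big)^2+o(1).$$
The hydrodynamical amplitude results from replacing the true density in this expectation by $1/(\pi\sqrt x)$, which gives the value $\frac12$.

Next consider a single level $x_k$, with $k$ fixed. By (15), $P(x_k>R)\to0$ on every mesoscopic scale $R$, so $x_k$ is tight. Its law is log-concave by Prékopa's theorem, and a tight family of log-concave laws has bounded moments of every order. Hence $x_k$ is local. So is every $C^2$ function of $x_1,\dots,x_k$ whose first two derivatives grow at most polynomially.

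The mean of $x_k$ stays away from zero. Indeed, (9) gives $zET_z\le\beta/2$ for all $z>0$, and so $P(x_1\le z)\le2\beta z$. Since $\mathcal Dx_k=x_k$, Theorem 2 gives
$$\mathrm{Cov}(x_j(t),x_k(0))\sim4c_\beta\,Ex_j\,Ex_k\;t^{-2/3},\qquad1\ll t\ll N^3.$$

For the Laguerre ensemble with $a=0$ we have $u=x/(2N)$. Shifting all levels by $x_1$ shows that $x_1$ is exponential with mean $2/\beta$. The correlation coefficient of the smallest eigenvalue is therefore
$$\mathrm{Corr}(x_1(t),x_1(0))\sim\frac{4\,(3/2)^{1/3}\,\Gamma(2/3)}{\beta\,\Gamma(1/3)^2}\,t^{-2/3}.$$

## A Check of the modes

Fix $\lambda>0$, put $c=2\lambda/3$, and consider the entire function
$$\mathcal H(y)=e^{cy^3}\Big(\Gamma(\tfrac43)c^{-1/3}-\int_0^ye^{-cs^3}ds\Big).$$
It satisfies $\mathcal H'=2\lambda y^2\mathcal H-1$. An integration by parts in (22) gives $h_z=-2z\,\partial_z\mathcal H(\sqrt z)$. Direct substitution gives $m_\lambda(x)=-\frac2\pi\operatorname{Im}\mathcal H(i\sqrt x)$.

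We check that $\mathcal H$ is bounded on $\operatorname{Re}y\ge0$. For $|\arg y|\le\pi/6$, this follows from
$$\mathcal H(y)=\int_0^\infty e^{-c(r^3+3r^2y+3ry^2)}dr.$$
In the remaining sectors $\operatorname{Re}y^3\le0$, and
$$\mathcal H(y)=e^{cy^3}\mathcal H(0)-y\int_0^1e^{cy^3(1-s^3)}ds.$$
The last integral is $O(1/|y|)$, as one sees by integrating by parts on $s\ge1/|y|$.

Thus $m_\lambda$ is bounded. Cauchy's formula on the plane cut along the negative axis gives
$$\partial_z\mathcal H(\sqrt z)=\frac1\pi\int_0^\infty\frac{\operatorname{Im}\mathcal H(i\sqrt x)}{(x+z)^2}\,dx,$$
which is (27).

To compare with [1], let $w$ solve $w''+kw/(2\lambda)=0$ with $w(0)=0$ and $w'(0)=1/(2\lambda)$. Then $w$ is a multiple of $\sqrt k\,J_{1/3}(\frac23(2\lambda)^{-1/2}k^{3/2})$. Its Laplace transform is bounded as $y\to+\infty$ and solves the differential equation of $\mathcal H$, so it equals $\mathcal H$. Hence, as an Abel-summed integral,
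$$m_\lambda(x)=\frac2\pi\int_0^\infty\sin(k\sqrt x)\,w(k)\,dk.$$
Up to normalization, this is the integrated mode of [1] with spectral parameter $\pi\lambda$.

## B The equal time variance

**Proof of Lemma 1.** In this proof $N$ is fixed. We use two standard results.

* A log-concave probability measure has a spectral gap [19]. Thus $A^{-1}$ is bounded on centred functions.
* Let $\Omega'$ be a smooth bounded convex domain with closure in $\Omega$, and let $A'$ be the Neumann operator on it. Reilly's formula [20] gives, for $G$ in the domain of $A'$,
$$\int_{\Omega'}\big(\beta^{-1}|\nabla^2G|^2+\nabla G\cdot\nabla^2W\,\nabla G\big)\,dP\le\beta\int_{\Omega'}(A'G)^2\,dP.\tag{41}$$

*Density.* Use the coordinates $r_k=x_k-x_{k-1}$ and the components $d_k=v_k-v_{k-1}$. On bounded sets, the density of $P$ is comparable to a function that is nondecreasing in each $r_k$. The shifts $G(r)\mapsto G(r+h\mathbf 1)$, $h\downarrow0$, therefore converge in $H^1$ for functions of bounded support. Cutting off, shifting and mollifying shows that $C_c^\infty(\mathbb R^N)$ is dense in $H^1$.

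Give $\mathcal V$ the squared norm $\|v\|^2+Q(v)+\|v_1/x_1\|^2$. Fields of bounded support are dense. On a fixed bounded set this norm is equivalent to $\sum_k(\|d_k\|_{H^1}^2+\|d_k/r_k\|^2)$, because $u_2\le C/x^2$ there. Since $d_k/r_k\in L^2$, we may cut $d_k$ off near $r_k=0$. We then approximate it by smooth functions. Thus regular fields are dense.

*Integration by parts.* A regular field $w$ is tangent to every face of $\Omega$, so the first identity in (7) holds for it. Moreover, $\delta w$ is smooth with bounded support, $\partial_jw$ is regular, and
$$\partial_j\delta w=\delta(\partial_jw)+(\nabla^2W\,w)_j.$$
For any field $v$ with components in $H^1$, it follows that
$$\langle v,\nabla\delta w\rangle=E\Big[\frac1\beta\sum_{i,j}\partial_iv_j\,\partial_jw_i+v\cdot\nabla^2W\,w\Big].\tag{42}$$
Taking $v=w$ gives $\beta\|\delta w\|^2\le Q(w)$. Both parts of (7) extend to $\mathcal V$ by density.

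*The equation.* Let $G=A^{-1}\bar F$ and $v=\nabla G$. Solve $(1+A')G'=G+\bar F$ on domains $\Omega'$ increasing to $\Omega$. Extended by zero, $G'$ and $\nabla G'$ are bounded in $L^2$. Any weak limit solves the same weak equation on $\Omega$, and so equals $G$. By (41) and lower semicontinuity, $Q(v)<\infty$.

If $a>0$, this includes $v_1/x_1\in L^2$. If $a=0$, the density is positive up to the open face $\{x_1=0\}$. The weak equation and Green's formula then show that $v_1$ has zero trace there. At fixed $r_2,\dots,r_N$, the density is nonincreasing in $r_1$. Hardy's inequality in $r_1$ therefore gives $v_1/x_1\in L^2$. In both cases $v\in\mathcal V$.

Since $\partial_iv_j=\partial_jv_i$, the right side of (42) equals $Q(v,w)$. The left side equals $\beta E[\bar F\,\delta w]=\langle\nabla F,w\rangle$. This proves the first identity in (8) for regular $w$, and hence for all $w\in\mathcal V$. The second is the definition of $A$. ∎

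**Proof of Lemma 2.** We use the ground state argument for weighted Brascamp–Lieb inequalities; compare [21]. Let $\phi=\phi_z$. For a regular field $v$, the field $v^2/\phi$ lies in $\mathcal V$, and pointwise
$$|\nabla v_i|^2\ge\nabla\phi_i\cdot\nabla\frac{v_i^2}{\phi_i},\qquad(v_i-v_j)^2\ge(\phi_i-\phi_j)\Big(\frac{v_i^2}{\phi_i}-\frac{v_j^2}{\phi_j}\Big).$$
By (11),
$$Q(v)\ge Q(\phi,v^2/\phi)=\langle v^2,\omega_z/\phi_z\rangle.$$
Fatou's lemma extends the inequality between the outer terms to all of $\mathcal V$.

For $v=\nabla A^{-1}\bar F$, Eq. (8) gives $\beta\,\mathrm{Var}\,F=Q(v)=\langle v,\nabla F\rangle$. Cauchy–Schwarz yields
$$\mathrm{Var}\,F\le\beta^{-1}\big\langle\phi_z/\omega_z,(\nabla F)^2\big\rangle.\tag{43}$$
We also have $\omega_z/\phi_z\ge u'z/(x(x+z))$, which increases to $u'/x$ as $z\to\infty$. Hence $Q(v)\ge\langle v^2,u'/x\rangle$, and the same argument gives the second bound in (12).

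For $X=X_z(f)$, Eq. (11) gives the pointwise bound
$$\sum_i\frac{\phi_z(x_i)}{\omega_{z,i}}(\partial_iX)^2\le\frac{\|f\|_*^2}{bzS_z}\sum_i\frac z{x_i+z}=\frac{\|f\|_*^2}b.$$
Applying (43) to $X$, and then to $X^2$, gives the first bound in (12). ∎
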